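# The Amitsur–Small problem for arbitrary division rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A division ring $D$ is *Amitsur–Small* if maximal left ideals of $D[x_1,\dots,x_n]$ always contract to maximal left ideals in fewer variables. These rings were recently classified under the assumption that $D$ is finite-dimensional over its center. We characterize them with no finiteness assumption. If the center is not algebraically closed, we show that a noncommutative division ring is Amitsur–Small exactly when it satisfies the Nullstellensatz. This equivalence fails over every algebraically closed center. We also construct algebraically closed division rings that are not Amitsur–Small, answering a question of Paran. In these examples one can prescribe both the center and the number of variables at which the contraction property first fails.

## 1. Introduction

Let $D$ be a division ring and $R_n=D[x_1,\dots,x_n]$ the polynomial ring in central variables. Consider two properties.

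* $(\mathrm{AS}_n)$: for every maximal left ideal $I$ of $R_n$ and every $1\le m<n$, the left ideal $I\cap R_m$ is maximal in $R_m$.
* $(\mathrm{NS}_n)$: every maximal left ideal of $R_n$ has the form $\sum_i R_n(x_i-a_i)$ with pairwise commuting $a_i\in D$.

We call $D$ an *Amitsur–Small ring* if it satisfies $(\mathrm{AS}_n)$ for all $n$, and a *Nullstellensatz ring* if it satisfies $(\mathrm{NS}_n)$ for all $n$. Property $(\mathrm{NS}_1)$ says that every nonconstant polynomial in $D[x]$ has a zero in $D$. As in [P1], we then call $D$ *algebraically closed*.

### Previous results

Amitsur and Small [AS] proved that every simple $R_n$-module is finite-dimensional over $D$, and asked whether $(\mathrm{AS}_n)$ always holds. Paran [P1] gave counterexamples to $(\mathrm{AS}_2)$. He also showed that an algebraically closed division ring is Amitsur–Small if and only if it is a Nullstellensatz ring. The real quaternions form a Nullstellensatz ring, by Alon and Paran [AP].

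Aryapoor [Ar] proved that $D$ is a Nullstellensatz ring if and only if it is *centrally algebraically closed*, meaning that the centralizer of every finite commuting tuple is algebraically closed.

Chapman and Paran [CP] showed that division algebras of degree three, and many of degree two, are not Amitsur–Small. Chapman, Levin and Zaninelli [CLZ] did the same for cyclic division algebras of odd prime degree. The strongest previous result is the following.

> **Theorem** (Paran [P2], 2026). A noncommutative division ring of finite dimension over its center is Amitsur–Small if and only if it is Hamilton's quaternion algebra over a real closed field, if and only if it is algebraically closed. Otherwise $(\mathrm{AS}_2)$ already fails.

Two problems are left open by this work.

1. Characterize the Amitsur–Small rings in general ([P1, Question 1], restated in [P2, §1]).
2. Is every algebraically closed division ring Amitsur–Small ([P1, Question 3])?

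### New results

For an irreducible $p\in D[x]$, Ore's *eigenring* of $p$ is
$$E(p)=\{f\in D[x]: pf\in D[x]p\}\,/\,D[x]p .$$
It is the endomorphism ring of the simple module $D[x]/D[x]p$, acting on the right, so it is a division ring. For example, $E(x-a)$ is the centralizer $C_D(a)$.

Fields are Amitsur–Small, so the first problem concerns noncommutative $D$.

**Theorem A.** *Let $D$ be a noncommutative division ring with center $k$, and let $n\ge2$. The following are equivalent.*

* (a) *$D$ satisfies $(\mathrm{AS}_n)$.*
* (b) *Every maximal left ideal of $R_n$ contracts to a maximal left ideal of $D[x_1]$.*
* (c) *$E(p)$ satisfies $(\mathrm{NS}_{n-1})$ for every monic irreducible $p\in D[x]$ not of the form $x-c$ with $c\in k$.*
* (d) *For every simple $R_n$-module $V$ and every $i$, either $x_i$ acts on $V$ as an element of $k$, or $V$ is simple over $D[x_i]$.*

*In particular, $D$ is Amitsur–Small if and only if all the eigenrings in* (c) *are Nullstellensatz rings, that is, centrally algebraically closed.*

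**Theorem B.** *Let $D$ be a noncommutative division ring whose center is not algebraically closed. For each $n\ge2$, properties $(\mathrm{AS}_n)$ and $(\mathrm{NS}_n)$ are equivalent. Thus $D$ is Amitsur–Small if and only if it is a Nullstellensatz ring.*

Theorem B applies to every noncommutative division ring that is algebraic over its center. In the centrally finite case it combines with Baer's theorem on algebraically closed division algebras [L, §16] to recover the necessity part of Paran's theorem, including the two-variable statement.

The answer to the second problem is negative. In fact, no bounded number of variables suffices to test either property.

**Theorem C.** *For every field $k$ and every $n\ge1$ there is a division ring $D$ with center $k$ that satisfies $(\mathrm{NS}_m)$ and $(\mathrm{AS}_m)$ for all $m\le n$, but does not satisfy $(\mathrm{AS}_{n+1})$. In particular, $D$ is algebraically closed and is not Amitsur–Small.*

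*More precisely, there are commuting $s_1,\dots,s_n,t\in D$ such that, for every $d\ge2$, the left ideal $I_d$ of $D[x_0,\dots,x_n]$ generated by*
$$x_0^d-t,\quad x_1-s_1x_0,\quad\dots,\quad x_n-s_nx_0$$
*is maximal, while $D[J]/(I_d\cap D[J])$ is a $D[J]$-module of length $d$ for every nonempty proper subset $J$ of the variables. The ring $D$ can be chosen to contain any given division $k$-algebra.*

The converse implication also fails, and the hypothesis on the center in Theorem B is sharp.

**Theorem D.** *Let $k$ be an algebraically closed field and $\Sigma$ any set of integers $\ge2$. There is a noncommutative Amitsur–Small ring $D$ with center $k$ such that the set of degrees of irreducible polynomials in $D[x]$ is exactly $\{1\}\cup\Sigma$. If $\Sigma\neq\emptyset$, then $D$ is not algebraically closed.*

Thus algebraic closedness and the Amitsur–Small property, which coincide for noncommutative centrally finite division rings, are independent in general.

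### Methods

The tensor used in the proof of Theorem A generalizes the one in [P2, Lemma 3.2]. For Theorems C and D we adjoin eigenvectors freely, following Cohn [C2]. The difficulty is to prove that selected simple modules stay simple. This is done by a descent theorem, Theorem 3.1. Its proof uses derivations as in Bergman–Dicks [BD] and Schofield [S]. It also uses a minimal linear presentation in the spirit of Cohn–Reutenauer [CR], obtained from a submodular function like Hrushovski's predimension [H].

Apart from textbook ring theory, the proofs rely only on the finiteness theorem of [AS] and on results of Cohn that are stated where they are used. Aryapoor's theorem is needed only for the final rephrasing in Theorem A.

## 2. Proofs of Theorems A and B

**Lemma 2.1.** *$D$ satisfies $(\mathrm{NS}_n)$ if and only if every simple $R_n$-module is one-dimensional over $D$. Consequently $(\mathrm{NS}_n)$ implies $(\mathrm{NS}_m)$ and $(\mathrm{AS}_m)$ for all $m\le n$.*

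*Proof.* The quotient of $R_n$ by $\sum R_n(x_i-a_i)$ is spanned over $D$ by the class of $1$. This gives one direction.

Conversely, let $I$ be a maximal left ideal with $R_n/I=Dv$, where $v$ is the class of $1$. Write $x_iv=a_iv$. Since $x_ix_jv=a_ja_iv$, the $a_i$ commute. The proper left ideal $I$ contains $\sum R_n(x_i-a_i)$, which has codimension at most one, so the two are equal.

A simple $R_m$-module becomes a simple $R_n$-module when the extra variables act as zero. Hence $(\mathrm{NS}_n)$ implies $(\mathrm{NS}_m)$. Finally, a left ideal of codimension one contracts to one of codimension one, so $(\mathrm{NS}_m)$ implies $(\mathrm{AS}_m)$. ∎

We use the standard description of isotypic modules. Let $S$ be a simple $D[x_1]$-module with endomorphism ring $E$, acting on the right. The functor $H\mapsto S\otimes_EH$ is an equivalence from left $E$-spaces to direct sums of copies of $S$. Hence the $R_n$-modules whose restriction to $D[x_1]$ is a direct sum of copies of $S$ are exactly the modules
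$$V=S\otimes_EH,\qquad H\text{ a left }E[x_2,\dots,x_n]\text{-module}. \tag{1}$$
Moreover, $V$ is simple if and only if $H$ is simple.

Every simple $R_n$-module $V$ has the form (1) for some $S$. Indeed, $V$ is finite-dimensional over $D$ by [AS], so it contains a simple $D[x_1]$-submodule $S$. Then $V$ is the sum of the images of $S$ under the monomials in $x_2,\dots,x_n$, and each image is zero or isomorphic to $S$.

**Proof of Theorem A.** The implication (a)⇒(b) is trivial.

(b)⇒(c). Let $p$ be monic and irreducible, and put $S=D[x_1]/D[x_1]p$ and $E=E(p)$.

Suppose first that $S$ has dimension at least two over $E$, and choose $E$-independent $u_1,u_2\in S$. If $E$ fails $(\mathrm{NS}_{n-1})$, there is a simple $E[x_2,\dots,x_n]$-module $H$ containing $E$-independent elements $h_1,h_2$. The module $S\otimes_EH$ is simple, so the annihilator $I$ of
$$v=u_1\otimes h_1+u_2\otimes h_2$$
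is a maximal left ideal of $R_n$. By the Jacobson density theorem,
$$D[x_1]/(I\cap D[x_1])\cong D[x_1]v=(S\otimes h_1)\oplus(S\otimes h_2).$$
This contradicts (b). So $E$ satisfies $(\mathrm{NS}_{n-1})$.

This case includes $p=x-a$ with $a$ noncentral, since then $S=D$ and $E=C_D(a)\ne D$. Such an $a$ exists. Thus $D$ contains an algebraically closed division ring $C_D(a)\supseteq k$, and
$$\text{every nonconstant polynomial in }k[x]\text{ has a zero in }D. \tag{2}$$

Now suppose that $S$ has dimension one over $E$. All nonzero elements of $S$ then have the same annihilator, so $D[x]p$ is a two-sided ideal. For $b\in D$, the polynomial $pb-bp$ lies in this ideal and has smaller degree than $p$, so it is zero. Hence $p\in k[x]$. By (2), $p$ has a linear right factor in $D[x]$. So $p=x-c$ with $c\in k$, which is the excluded case.

(c)⇒(d). By symmetry take $i=1$. Write $V$ as in (1), with $S=D[x_1]/D[x_1]p$ and $p$ monic irreducible. If $p=x_1-c$ with $c\in k$, then $x_1$ acts on $V$ as $c$. Otherwise (c) and Lemma 2.1 give $\dim_EH=1$, so $V\cong S$ over $D[x_1]$.

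(d)⇒(a). Let $I$ be a maximal left ideal and $v$ the class of $1$ in $V=R_n/I$. Then $R_m/(I\cap R_m)\cong R_mv$. If $x_1,\dots,x_m$ all act as elements of $k$, then $R_mv=Dv$ is simple. Otherwise $V$ is simple over some $D[x_i]\subseteq R_m$, so $R_mv=V$ is simple over $R_m$. ∎

**Proof of Theorem B.** By Lemma 2.1, $(\mathrm{NS}_n)$ implies $(\mathrm{AS}_n)$.

Assume $(\mathrm{AS}_n)$. Let $k$ be the center, and choose a monic irreducible $q\in k[y]$ of degree at least two. The ring
$$A=D[y]/(q)=D\otimes_k k[y]/(q)$$
is simple because $k$ is the center of $D$. It is artinian because it is finite-dimensional over $D$. By (2), it has a module of dimension one over $D$. Hence every simple $A$-module has dimension one over $D$.

Suppose that $S$ is a simple $D[x_1]$-module with $\dim_DS\ge2$. By Theorem A(c), $S$ has an endomorphism $e$ with $q(e)=0$. Make $S$ a simple $R_n$-module by letting $x_2$ act as $e$ and any further variables as zero. Since $q$ has no zero in $k$, the variable $x_2$ does not act as an element of $k$. By Theorem A(d), $S$ is simple over $D[x_2]$. So $S$ is a simple $A$-module of dimension at least two, a contradiction.

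Thus all simple $D[x]$-modules are one-dimensional. By Theorem A(d), a simple $R_n$-module is either simple over some $D[x_i]$, or has all variables acting as elements of $k$. In both cases it is one-dimensional. ∎

## 3. A descent theorem

From now on $k$ is a fixed field. All rings are $k$-algebras, and the two actions of $k$ on any bimodule agree. The word "field" always means a commutative field.

For a division ring $D$ and a field $K$, a **$(D,K)$-module** is a $D$–$K$-bimodule that is finite-dimensional as a left $D$-space. Such a module has finite length. If $K=k(a_1,\dots,a_m)$, then a $D$-subspace stable under the $a_i$ is stable under $K$. This holds because each nonzero element of $k[a_1,\dots,a_m]$ acts injectively on the subspace, hence bijectively.

For a $D$-bimodule $M$, let
$$D\langle M\rangle=D\oplus M\oplus(M\otimes_DM)\oplus\cdots$$
be the tensor ring. An $r\times r$ matrix is *full* if it is not the product of an $r\times(r-1)$ matrix and an $(r-1)\times r$ matrix.

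> **Cohn's theorem** [C1, Chapters 2 and 7]. The ring $D\langle M\rangle$ is a free ideal ring. For any free ideal ring $R$, the ring obtained by universally inverting all full matrices over $R$ is a division ring containing $R$.

Write $D(M)$ for the resulting division ring. It is generated as a division ring by $D$ and $M$, so $k$ is central in it. By the universal property, automorphisms of $D\langle M\rangle$ extend to $D(M)$.

**Theorem 3.1.** *Let $(T_j,K_j)$ be any family in which $K_j$ is a subfield of $D$ containing $k$ and $T_j$ is a $(D,K_j)$-module. Put*
$$M=\bigoplus_jT_j\otimes_{K_j}D,\qquad F=D(M).$$
*Let $L$ be a field extension of $k$, and let $P$ be a $(D,L)$-module satisfying the following condition.*

$(*)$ *For every $j$ and every $(K_j,L)$-module $N$, neither of the $(D,L)$-modules $T_j\otimes_{K_j}N$ and $D\otimes_{K_j}N$ has a composition factor in common with $P$.*

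*Then:*

1. *Every $(F,L)$-submodule of $F\otimes_DP$ equals $F\otimes_DP_0$ for a $(D,L)$-submodule $P_0$ of $P$. In particular, if $P$ is simple, so is $F\otimes_DP$.*
2. *Every $(F,L)$-endomorphism of $F\otimes_DP$ is induced by a $(D,L)$-endomorphism of $P$.*

We need two lemmas, which hold for any $D$-bimodule $M$ and $F=D(M)$. Let $Q$ be a finite-dimensional left $F$-space, and let $\mu:M\otimes_DQ\to Q$ be multiplication. For a finite-dimensional left $D$-subspace $X\subseteq Q$, define
$$\rho(X)=\{\xi\in M\otimes_DX:\mu(\xi)\in X\},\qquad \delta(X)=\dim_DX-\dim_D\rho(X).$$

**Lemma 3.2.** *The left $D$-space $\rho(X)$ is finite-dimensional, and $\delta(X)\ge\dim_FFX$. Moreover,*
$$\delta(X+Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y).$$

*Proof.* Put $B=F\otimes_DM\otimes_DF$. Make $F\oplus B$ a ring by the rule $(f,b)(f',b')=(ff',fb'+bf')$. There is a homomorphism $D\langle M\rangle\to F\oplus B$ given by
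$$c\mapsto(c,0)\quad(c\in D),\qquad m\mapsto(m,1\otimes m\otimes1)\quad(m\in M).$$
It inverts every full matrix, since $B$ is an ideal of square zero. So it extends to $F$, and by uniqueness the first component of the extension is the identity. The second component is a derivation $\partial:F\to B$ with $\partial D=0$ and $\partial m=1\otimes m\otimes1$.

Consider the $F$-linear map
$$\beta:F\otimes_DM\otimes_DQ\to F\otimes_DQ,\qquad f\otimes m\otimes q\mapsto fm\otimes q-f\otimes mq .$$
The additive map $f\otimes q\mapsto\partial f\otimes q$, from $F\otimes_DQ$ to $B\otimes_FQ=F\otimes_DM\otimes_DQ$, is well defined because $\partial D=0$. It is a left inverse of $\beta$, because $\partial(fm)-(\partial f)m=f\,\partial m$. So $\beta$ is injective.

Now $\beta$ sends $F\otimes_D\rho(X)$ into the kernel of the surjection $F\otimes_DX\to FX$. Therefore $\dim_D\rho(X)\le\dim_DX-\dim_FFX$.

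The last assertion follows from $\rho(X\cap Y)=\rho(X)\cap\rho(Y)$ and $\rho(X+Y)\supseteq\rho(X)+\rho(Y)$. ∎

Call a finite-dimensional $D$-subspace $Y\subseteq Q$ **tight** if $FY=Q$ and $\delta(Y)=\dim_FQ$. Every $F$-linear automorphism of $Q$ preserves tightness. Lemma 3.2 gives:
$$\text{if }Y,Y'\text{ are tight and }F(Y\cap Y')=Q,\text{ then }Y\cap Y'\text{ and }Y+Y'\text{ are tight.} \tag{3}$$

**Lemma 3.3.** *Every finite-dimensional $D$-subspace $X$ with $FX=Q$ is contained in a unique smallest tight subspace.*

*Proof.* First consider $Q=F$. By (3), the tight subspaces containing $1$ are closed under finite sums. Let $F_0$ be their union. The subspace $D$ is tight. For $0\ne m\in M$, the subspace $D+Dm$ is tight, since $0\neq m\otimes1\in\rho(D+Dm)$. So $F_0$ is an additive group containing $D$ and $M$.

Let $a\in Y$ and $b\in Y'$ be nonzero, where $Y$ and $Y'$ are tight and contain $1$. Right multiplication by a nonzero element is an automorphism of the left $F$-space $F$. Hence $Ya^{-1}$ is tight, and it contains $1$ and $a^{-1}$. Likewise $Yb$ is tight. Since $b\in Yb\cap Y'$, the sum $Yb+Y'$ is tight, and it contains $1$ and $ab$. Thus $F_0$ is a division subring, and so $F_0=F$.

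Now let $Q=F^r$. The coordinates of a basis of $X$ all lie in one tight subspace $Y\subseteq F$. Then $X\subseteq Y^r$ and $\delta(Y^r)=r$, so $Y^r$ is tight. By (3), a tight subspace of least dimension containing $X$ is contained in every other tight subspace containing $X$. ∎

**Proof of Theorem 3.1.** (1) Let $W$ be a submodule of $F\otimes_DP$. Put $Q=(F\otimes_DP)/W$, and let $X$ be the image of $P$ in $Q$. It suffices to prove
$$\dim_DX\le\dim_FQ. \tag{4}$$
Indeed, the surjection $F\otimes_DX\to Q$ is then bijective, so $W=F\otimes_D\ker(P\to X)$.

Let $Y$ be the smallest tight subspace containing $X$. Each nonzero element of $L$ acts as an $F$-linear automorphism of $Q$ that maps $X$ onto itself. It therefore maps $Y$ onto itself. Hence $Y$ and $\rho(Y)$ are $(D,L)$-modules, and
$$\rho(Y)\subseteq M\otimes_DY=\bigoplus_jT_j\otimes_{K_j}Y .$$

Let $\rho_j$ be the projection of $\rho(Y)$ to the $j$-th summand. Since $\rho(Y)$ is finite-dimensional over $D$, almost all $\rho_j$ vanish, and each $\rho_j$ lies in $T_j\otimes_{K_j}N$ for some finite-dimensional left $K_j$-subspace $N\subseteq Y$. The intersection of two such subspaces $N$ is another one, so there is a unique smallest, which we call $N_j$. By uniqueness, $N_j$ is stable under $L$. Thus $N_j$ is a $(K_j,L)$-module, and almost all $N_j$ are zero.

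Consider the $(D,L)$-submodule
$$Y_1=\sum_jDN_j+\mu(\rho(Y))\subseteq Y .$$
Here $DN_j$ is a quotient of $D\otimes_{K_j}N_j$, and $\mu(\rho(Y))$ is a subquotient of $\bigoplus_jT_j\otimes_{K_j}N_j$. By $(*)$, the modules $Y_1$ and $X$ have no common composition factor. Hence $X\cap Y_1=0$.

By construction, $\rho(Y)\subseteq\rho(Y_1)$. Since $\delta(Y_1)\ge0$ by Lemma 3.2, we get $\dim_DY_1\ge\dim_D\rho(Y)$. Therefore
$$\dim_DX\le\dim_DY-\dim_DY_1\le\dim_DY-\dim_D\rho(Y)=\delta(Y)=\dim_FQ.$$
This is (4).

(2) The module $P\oplus P$ also satisfies $(*)$. By part (1), the graph of an endomorphism of $F\otimes_DP$ equals $F\otimes_D\Gamma$ for a submodule $\Gamma\subseteq P\oplus P$. The first projection $\Gamma\to P$ becomes bijective after tensoring with $F$, so it is bijective. Thus $\Gamma$ is the graph of an endomorphism of $P$, which induces the given one. ∎

## 4. Towers, and the proof of Theorem C

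Let $\Omega$ be an algebraic closure of the rational function field $k(s_1,s_2,\dots)$. Every finitely generated field extension of $k$ embeds in $\Omega$ over $k$.

A **tower** is a chain of division rings $\Omega\subseteq D_0\subseteq D_1\subseteq\cdots$ built as follows. At stage $i$, choose a set $\mathcal T_i$ of pairs $(T,K)$, where $K\subseteq\Omega$ is a finitely generated extension of $k$ and $T$ is a simple $(D_i,K)$-module. We require $(D_i,k)\in\mathcal T_i$. Put
$$M_i=\bigoplus_{(T,K)\in\mathcal T_i}T\otimes_KD_i,\qquad D_{i+1}=D_i(M_i).$$
For each $K$, modules are taken up to isomorphism.

**Lemma 4.1.** *Let $D=\bigcup_iD_i$ be the union of a tower.*

1. *The center of $D$ is $k$.*
2. *Let $P$ be a $(D_0,L)$-module. If every $D_i\otimes_{D_0}P$ is simple, so is $D\otimes_{D_0}P$. Every endomorphism of $D\otimes_{D_0}P$ is induced by an endomorphism of some $D_i\otimes_{D_0}P$.*
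3. *Let $V$ be a simple $D[x_1,\dots,x_m]$-module. There are $a_1,\dots,a_m\in\Omega$, an index $i$, and a simple $(D_i,K)$-module $T$ with $K=k(a_1,\dots,a_m)$, such that $V\cong D\otimes_{D_i}T$ with $x_l$ acting as $a_l$ on the right. If $(T,K)\in\mathcal T_i$, then $\dim_DV=1$.*

*Proof.* (1) Let $a\in D_i\setminus k$, and let $z=1\otimes1$ in the summand $D_i\otimes_kD_i$ of $M_i$. Then $az=a\otimes1\ne1\otimes a=za$.

(2) Fix a $D_0$-basis of $P$. A basis of a submodule, or the matrix of an endomorphism, involves finitely many elements of $D$. These all lie in some $D_i$.

(3) By [AS], $\dim_DV$ is finite. By Schur's lemma, $k$ and the actions of the $x_l$ generate a field $K$ of endomorphisms of $V$. Identify $K$ with a subfield of $\Omega$, with $x_l$ corresponding to $a_l$. Then $V$ is a simple $(D,K)$-module.

Fix a $D$-basis of $V$. The matrices of $a_1,\dots,a_m$ have entries in some $D_i$. So do the matrices of all elements of $K$, since a matrix over $D_i$ that is invertible over $D$ is invertible over $D_i$. The $D_i$-span $T$ of the basis is thus a $(D_i,K)$-module with $V=D\otimes_{D_i}T$. It is simple because $V$ is.

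If $(T,K)\in\mathcal T_i$, then the map $u\mapsto u\otimes1\in M_i\subseteq D$ is a nonzero homomorphism of $D_i$–$K$-bimodules $T\to D$. It induces a nonzero homomorphism of $(D,K)$-modules $V\to D$. This is injective because $V$ is simple, so $\dim_DV=1$. ∎

**Proof of Theorem C.** Let $\Delta$ be a division $k$-algebra containing $\Omega$; one may take $\Delta=\Omega$. One may also arrange that $\Delta$ contains any given division $k$-algebra, because the coproduct of two division algebras over $k$ embeds in a division $k$-algebra [C2, §5.3].

Let $D_0=\Delta(t)$ be the division ring of rational functions in a central variable $t$. Build a tower by letting $\mathcal T_i$ consist of all pairs $(T,K)$ as above with $\operatorname{trdeg}_kK\le n$. Let $D$ be its union. By Lemma 4.1, $D$ has center $k$, and all simple $D[x_1,\dots,x_m]$-modules with $m\le n$ are one-dimensional. By Lemma 2.1, $(\mathrm{NS}_m)$ and $(\mathrm{AS}_m)$ hold for $m\le n$.

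Fix $d\ge2$. Let $\tau$ be a central variable, and embed $D_0$ in $P=\Delta(\tau)$ by $t\mapsto\tau^d$. Then $1,\tau,\dots,\tau^{d-1}$ is a left $D_0$-basis of $P$. The subfield
$$L=k(s_1,\dots,s_n,\tau)\subseteq P$$
has transcendence degree $n+1$ over $k$, and right multiplication makes $P$ a $(D_0,L)$-module. A $D_0$-subspace stable under $\tau$ is a left ideal of the division ring $P$. So this module is simple.

If $\operatorname{trdeg}_kK\le n$, there is no nonzero $(K,L)$-module. Indeed, a simple one would be a field quotient of $K\otimes_kL$, hence a finite extension of $K$ containing a copy of $L$. Therefore $(*)$ holds at every stage of the tower. By Theorem 3.1 and Lemma 4.1(2), $V=D\otimes_{D_0}P$ is a simple $(D,L)$-module, of dimension $d$ over $D$.

Let $x_0$ act on $V$ as $\tau$, and let $x_l$ act as $s_l\tau$ for $1\le l\le n$. These elements generate the field $L$ over $k$, so $V$ is a simple $D[x_0,\dots,x_n]$-module. The vector $v=1\otimes1$ is annihilated by $I_d$. Modulo $I_d$, every polynomial is a left $D$-linear combination of $1,x_0,\dots,x_0^{d-1}$. Comparing dimensions shows that $I_d$ is the annihilator of $v$. So $I_d$ is maximal.

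Put $s_0=1$. For each $l$ with $0\le l\le n$, the vectors $x_l^ev=s_l^e\otimes\tau^e$ with $0\le e<d$ form a $D$-basis of $V$. So for every nonempty set $J$ of variables,
$$D[J]/(I_d\cap D[J])\cong D[J]v=V.$$
If $|J|\le n$, all simple $D[J]$-modules are one-dimensional, so this module has length $d$. ∎

## 5. Proof of Theorem D

In this section $k$ is algebraically closed, so every $a\in\Omega\setminus k$ is transcendental over $k$. Call a $(D,\Omega)$-module $S$ **rigid** if, for every $a\in\Omega\setminus k$, the $(D,k(a))$-module $S$ is simple and its endomorphisms are exactly the right multiplications by elements of $\Omega$.

We first construct rigid modules of the required dimensions. We then build a tower that keeps them rigid and leaves no other simple modules of dimension greater than one.

**Lemma 5.1.** *There is a division ring $D_0\supseteq\Omega$ that has a rigid $(D_0,\Omega)$-module $S_d$ of dimension $d$ for each $d\in\Sigma$.*

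*Proof.* Let $M$ be a direct sum of copies of $\Omega\otimes_k\Omega$, with generators $z^{(d)}_{lm}=1\otimes1$ indexed by $d\in\Sigma$ and $1\le l,m\le d$. Put $F=\Omega(M)$ and $Z_d=(z^{(d)}_{lm})$. There is a homomorphism $\Omega\langle M\rangle\to\Omega$ sending each $Z_d$ to the identity matrix. Hence $Z_d$ is full, and so it is invertible over $F$.

For $g\in GL_d(k)$, let $\gamma_g$ be the automorphism of $F$ that fixes $\Omega$, fixes the entries of $Z_e$ for $e\ne d$, and satisfies $\gamma_g(Z_d)=Z_dg$. Let $D_0$ be the division subring fixed by all the $\gamma_g$, for all $d\in\Sigma$. It contains $\Omega$.

Fix $d$ and write $Z=Z_d$. For $b\in\Omega$, regarded as a scalar matrix, put $\varphi(b)=ZbZ^{-1}$. Since $b$ commutes with $GL_d(k)$, this matrix is fixed by all the automorphisms above. So $\varphi$ is a $k$-algebra homomorphism $\Omega\to\operatorname{Mat}_d(D_0)$. Let $S_d$ be the row space $D_0^d$, with $b$ acting as right multiplication by $\varphi(b)$.

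Fix $a\in\Omega\setminus k$. There is no nonzero $(k,k(a))$-module. So Theorem 3.1 applies to the extension $\Omega\subseteq F$ and the $(\Omega,k(a))$-module $\Omega^d$, on which $a$ acts as a scalar.

*Simplicity.* Let $S'$ be a $(D_0,k(a))$-submodule of $S_d$. The left $F$-subspace $W=FS'Z\subseteq F^d$ is stable under right multiplication by $a$. By Theorem 3.1(1), $W$ is spanned by vectors in $\Omega^d$, so $\gamma_g(W)=W$ for every $g\in GL_d(k)$. On the other hand, $\gamma_g(W)=FS'Zg=Wg$. Thus $W$ is stable under right multiplication by $GL_d(k)$, and hence by its linear span $\operatorname{Mat}_d(k)$. Applying matrix units gives $W=0$ or $W=F^d$. Since $\dim_FW=\dim_{D_0}S'$, we get $S'=0$ or $S'=S_d$.

*Endomorphisms.* Let $B\in\operatorname{Mat}_d(D_0)$ commute with $\varphi(a)$. Then $C=Z^{-1}BZ$ commutes with the scalar matrix $a$. By Theorem 3.1(2), $C$ has entries in $\Omega$. Therefore $C=\gamma_g(C)=g^{-1}Cg$ for all $g\in GL_d(k)$. So $C$ is a scalar matrix $b\in\Omega$, and $B=\varphi(b)$. ∎

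Call a division ring $D\supseteq D_0$ **good** if $D\otimes_{D_0}S_d$ is rigid for all $d\in\Sigma$.

Let $D$ be good and let $K$ be a field extension of $k$. Call a $(D,K)$-module **special** if $K\ne k$ and the module is isomorphic to the restriction of some $D\otimes_{D_0}S_d$ along a $k$-embedding $K\to\Omega$. Special modules are simple and have dimension in $\Sigma$. They remain special when restricted to any intermediate field other than $k$.

**Lemma 5.2.** *Let $D$ be good, $V$ a simple $(D,K)$-module, and $a\in K\setminus k$. If the restriction of $V$ to $k(a)$ has a special composition factor, then $V$ is special.*

*Proof.* Let $V_0$ be a simple $(D,k(a))$-submodule of $V$. Then $V=\sum_{b\in K^\times}V_0b$, so over $k(a)$ the module $V$ is a finite direct sum of copies of $V_0$. By hypothesis, $V_0$ is isomorphic to some $S=D\otimes_{D_0}S_d$, restricted along an embedding $k(a)\to\Omega$.

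By rigidity,
$$H=\operatorname{Hom}_{(D,k(a))}(S,V)$$
is a nonzero finite-dimensional $\Omega$-space, where $(\omega h)(u)=h(u\omega)$. The field $K$ acts on $H$, through its action on $V$, by commuting $\Omega$-linear operators. As $\Omega$ is algebraically closed, these have a common eigenvector $h\neq0$. Its eigenvalues define a $k$-embedding $\sigma:K\to\Omega$ with
$$h(u)\,b=h(u\,\sigma(b))\qquad(u\in S,\ b\in K).$$
So $h$ is a nonzero homomorphism from a special $(D,K)$-module to $V$. Both modules are simple, so $h$ is an isomorphism. ∎

**Lemma 5.3.** *Let $D$ be good, and let $T$ be a simple $(D,K)$-module that is not special. Let $a\in\Omega\setminus k$, and let $N$ be a $(K,k(a))$-module. Then the $(D,k(a))$-module $T\otimes_KN$ has no special composition factor.*

*Proof.* The functor $T\otimes_K-$ is exact, so we may assume that $N$ is simple. Then $N$ is a field quotient $K'$ of $K\otimes_kk(a)$. The field $K'$ is finite over $K$ and contains $k(a)$. In particular, $K\ne k$.

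Suppose that $T\otimes_KK'$ has a special composition factor over $k(a)$. Then so does one of its $(D,K')$-composition factors, say $V$. By Lemma 5.2, $V$ is special, and hence so is its restriction to $K$. But over $K$ the module $T\otimes_KK'$ is a direct sum of copies of $T$. So $T$ is special, a contradiction. ∎

**Proof of Theorem D.** Start with the good ring $D_0$ of Lemma 5.1. Given a good ring $D_i$, let $\mathcal T_i$ consist of all pairs $(T,K)$ with $K\subseteq\Omega$ finitely generated over $k$ and $T$ a simple $(D_i,K)$-module that is not special. This includes all pairs $(D_i,K)$, since $1\notin\Sigma$.

We check that $D_{i+1}$ is good. Fix $d\in\Sigma$ and $a\in\Omega\setminus k$. Then $P=D_i\otimes_{D_0}S_d$ is a special $(D_i,k(a))$-module. For each $(T,K)\in\mathcal T_i$, apply Lemma 5.3 both to $T$ and to the one-dimensional $(D_i,K)$-module $D_i$. This gives condition $(*)$ for $P$. By Theorem 3.1, $D_{i+1}\otimes_{D_i}P$ is simple with endomorphism ring $\Omega$. So $D_{i+1}$ is good, and the construction continues.

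Let $D$ be the union of the tower. By Lemma 4.1, $D$ is good and has center $k$. It is noncommutative because it contains $\Omega\ne k$.

Let $V$ be a simple $D[x_1,\dots,x_n]$-module, and take $(T,K)$ as in Lemma 4.1(3). Either $(T,K)\in\mathcal T_i$ or $T$ is special. So one of the following holds:

* $\dim_DV=1$;
* $V\cong D\otimes_{D_0}S_d$ for some $d\in\Sigma$, with each $x_l$ acting as an element $b_l\in\Omega$.

In the first case, $V$ is simple over each $D[x_l]$. In the second case, for each $l$, either $b_l\in k$ or $V$ is simple over $D[x_l]$ by rigidity. Thus condition (d) of Theorem A holds for every $n$, and $D$ is Amitsur–Small.

Taking $n=1$ shows that every simple $D[x]$-module has dimension in $\{1\}\cup\Sigma$. Dimension one occurs for $D[x]/D[x]x$. Each $d\in\Sigma$ occurs for $D\otimes_{D_0}S_d$, with $x$ acting as any element of $\Omega\setminus k$. The dimensions of the simple $D[x]$-modules are exactly the degrees of the irreducible polynomials, which completes the proof. ∎
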